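\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LO}{L^1(\G)}
\newcommand{\LI}{L^\infty(\G)}
\newcommand{\CO}{C_0(\G)}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\RUC}{\mathrm{RUC}(\G)}
\newcommand{\LUC}{\mathrm{LUC}(\G)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\,\overline{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Jh}{\widehat{J}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Module nuclearity and co-amenability]{Module nuclearity, semi-discreteness, and co-amenability: a direct proof}
\author{Claude}
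\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crann's theorem characterizing co-amenability of a locally compact quantum group $\G$ by semi-discreteness of $\LI$, by nuclearity of $\LUC$ or $\RUC$, and by nuclearity of the inclusion $\CO\hookrightarrow\CO^{**}$, all in categories of operator $\LO$-modules. We split an approximate factorization into positive pieces and use the Haar weights to write each piece as convolution by a bounded functional. The argument needs neither amenability of the dual, nor the theory of completely bounded multipliers, nor the universal $C^*$-algebra of $\G$.
\end{abstract}

\maketitle

\section{Introduction}

Nuclear $C^*$-algebras and semi-discrete von Neumann algebras are those whose identity map is a limit of contractive factorizations through matrix algebras. In \cite{Cr}, Crann carried these notions over to operator modules over a completely contractive Banach algebra $A$, with the modules $M_n(A_+^*)$ in place of $M_n$. For the convolution algebra of a quantum group he obtained the following result \cite[Theorem 1.1]{Cr}.

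\begin{thm}\label{t:main}
For a locally compact quantum group $\G$, each of the conditions below implies all the others:
\begin{enumerate}
\item $\G$ is co-amenable;
\item the right $\LO$-module $\LI$ is semi-discrete;
\item the left $\LO$-module $\LI$ is semi-discrete;
\item the right $\LO$-module $\RUC$ is nuclear;
\item the left $\LO$-module $\LUC$ is nuclear;
\item $\CO\hookrightarrow\CO^{**}$ is a nuclear morphism of right $\LO$-modules;
\item $\CO\hookrightarrow\CO^{**}$ is a nuclear morphism of left $\LO$-modules.
\end{enumerate}
\end{thm}

The difficulty lies in deducing (1). One has to show that the approximating maps are convolutions by elements of $M(\G)=\CO^*$, and that these elements are bounded in the norm of $M(\G)$ and not merely in the multiplier norm. The proof in \cite{Cr}, the only earlier one we know, first shows that $\widehat{\G}$ is amenable, through the injectivity theorem \cite[Theorem 5.1]{C} or a weak expectation argument. It then combines the representation theorem for multipliers \cite{JNR}, the identification of the completely bounded multipliers with $C_0^u(\G)^*$ when $\widehat{\G}$ is amenable \cite[Theorem 7.2]{C2}, and the ideal structure of $C_0^u(\G)^*$ \cite{K}.

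Our proof uses none of these results. Its idea is visible for a locally compact group. The convolution
$$(x*y)(g)=\int x(gt)\,y(t^{-1})\,dt$$
can be read as $y$ acting on $x$ or as $x$ acting on $y$. A module map $s$ satisfies $s(x*y)=x*s(y)$, so convolution by $y$ followed by $s$ is convolution by $s(y)$. If $s$ and $y$ are positive, invariance of Haar measure bounds the integral of $s(y)$. The same computation works for quantum groups, and the approximate factorization itself supplies the reduction to positive maps. All six converse implications come from a single statement, Proposition \ref{p:counit}, which requires only point-weak* convergence on $\CO$ and no normality.

Several ingredients have precedents. The identity in Lemma \ref{l:conv} is a known form of strong invariance of the Haar weight (see \cite[\S5]{KV1}), closely related to the description of KMS-adjoints of convolution operators in \cite{CFK,SV}; we include its short proof. Proposition \ref{p:pos} is a result in the tradition of Wendel's theorem \cite{We}, and takes the place of Daws' deeper theorem on completely positive multipliers \cite{D} and of the ideal property from \cite{K}. That injectivity of $\LI$ as a module makes its endomorphisms decomposable is due to Crann \cite[Proposition 5.5]{C}, and Steps 2 and 3 of Proposition \ref{p:counit} are a direct version of this idea. Step 1 and the easy implications of Theorem \ref{t:main} follow \cite{Cr}, and are proved here in full.

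Section \ref{s:prelim} fixes notation and states the standard facts that we use. Section \ref{s:pos} treats positive morphisms, and Section \ref{s:nuc} proves Theorem \ref{t:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Completely Bounded Maps}
By Wittstock's extension theorem, a complete contraction from a subspace of a $C^*$-algebra into $\mathcal{B}(K)$ has a completely contractive extension to the whole algebra. A complete contraction $\phi$ from a unital $C^*$-algebra into $\mathcal{B}(K)$ has the form $v^*\pi(\cdot)w$, with $\pi$ a representation and $v,w$ contractions \cite[Theorems 8.2 and 8.4]{P}. Polarization then writes $\phi$ as a combination of four completely positive contractions:
\begin{equation}\label{e:dec}
\phi=\sum_{k=0}^3 i^k\phi_k,\qquad \phi_k=\tfrac14(w+i^kv)^*\pi(\cdot)(w+i^kv).
\end{equation}

\subsection{Locally Compact Quantum Groups}
Our references are \cite{KV1,KV2}. Let $\Gamma$ be the co-product of $\LI$, $R$ the unitary antipode, $h_L$ a left Haar weight, and $h_R=h_L\circ R$. We represent $\LI$ on the GNS space $H$ of $h_L$, with GNS map $\Lambda$ and modular conjugation $J$. Put $\mathcal{N}_L=\{a\mid h_L(a^*a)<\infty\}$, and define $\mathcal{N}_R$ likewise. We write $\omega_{\xi,\eta}=\la\,\cdot\,\xi,\eta\ra$ and $\omega_\xi=\omega_{\xi,\xi}$. The predual $\LO$ is a Banach algebra under $f\star g=(f\ten g)\circ\Gamma$, and acts on $\LI$ by
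$$f\star x=(\id\ten f)\Gamma(x),\qquad x\star f=(f\ten\id)\Gamma(x).$$
Since $\Gamma$ is injective, $x\star f=0$ for all $f$ forces $x=0$.

The fundamental unitary $W$ satisfies $W_{12}W_{13}W_{23}=W_{23}W_{12}$ and $\Gamma(x)=W^*(1\ten x)W$. With $\Jh$ the modular conjugation of the dual weight, we have
\begin{gather}
(f\ten\id)(W^*)\Lambda(b)=\Lambda(b\star f),\qquad JaJ\Lambda(b)=bJ\Lambda(a)\qquad(a,b\in\mathcal{N}_L),\label{e:GNS}\\
W^*=(\Jh\ten J)W(\Jh\ten J),\qquad R(x)=\Jh x^*\Jh,\qquad R(f\star x)=R(x)\star(f\circ R).\label{e:R}
\end{gather}
The second identity in \eqref{e:GNS} holds for any normal semifinite faithful weight \cite[Chapters VI--VII]{T}. The others are in \cite[\S\S1--2]{KV2}.

Right invariance holds in the following form \cite[Proposition 3.1]{KV2}: for every positive $y\in M_n(\LI)=\LI\ten M_n$,
$$(h_R\ten\id\ten\id)(\Gamma\ten\id)(y)=1\ten(h_R\ten\id)(y),$$
infinite values being allowed. A normal weight is the supremum of the normal positive functionals below it. So, evaluating at normal states and taking the supremum, we get
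\begin{equation}\label{e:inv}
\norm{(h_R\ten\id)(y)}=\sup\{\norm{y\star f}\mid f\in\LO,\ 0\le f\le h_R\}\in[0,\infty],
\end{equation}
where $f$ acts on $y$ entrywise.

The $C^*$-algebra $\CO$ is the norm closure of the slices $(\id\ten\omega)(W)$, $\omega\in\BH_*$. It acts non-degenerately on $H$, and its positive elements of finite $h_L$-weight span a dense subspace \cite[Proposition 1.6]{KV2}. Its dual $M(\G)$ is a completely contractive Banach algebra in which $\LO$ is an ideal. The actions above make $\CO$ an $M(\G)$-bimodule, with
$$\la\mu\star x,\nu\ra=\la x,\nu\star\mu\ra=\la x\star\nu,\mu\ra .$$
In particular, for $x\in\CO$ the map $\mu\mapsto\mu\star x$ is weak*-to-weak continuous from $M(\G)$ to $\CO$. Hence
$$\K=\{\,x\mapsto\mu\star x\mid \mu\in M(\G),\ \norm{\mu}\le1\,\}$$
is an absolutely convex set of maps $\CO\to\LI$, and it is compact in the point-weak* topology.

Let $\RUC$ and $\LUC$ be the closed linear spans of $\LO\star\LI$ and $\LI\star\LO$, respectively. Both contain $\CO$ and are contained in its multiplier algebra $M(\CO)\subseteq\LI$ \cite[\S2]{Ru}.

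Finally, $\G$ is \emph{co-amenable} if $\LO$ has a bounded approximate identity. This is equivalent to the existence of a state $\varepsilon$ on $\CO$ with $(\varepsilon\ten\id)(W)=1$ \cite[Theorem 3.1]{BT}. In that case there is a two-sided approximate identity consisting of states \cite[Theorem 2]{HNR}.

\subsection{Operator Modules}\label{ss:mod}
Unless stated otherwise, modules are right operator $\LO$-modules, and a \emph{morphism} is a completely contractive module map. The dual of the unitization of $\LO$ is the module
$$\LO_+^*=\LI\oplus_\infty\C,\qquad (x,\lambda)\cdot f=(x\star f,\la x,f\ra).$$
Following \cite{Cr}, a morphism $X\to Y$ is \emph{nuclear} if it is a point-norm limit of compositions of morphisms
$$X\xrightarrow{\ r_\alpha\ }M_{n_\alpha}(\LO_+^*)\xrightarrow{\ s_\alpha\ }Y,$$
and $X$ is nuclear if $\id_X$ is. A dual module $X$ is \emph{semi-discrete} if $\id_X$ is a point-weak* limit of such compositions with $r_\alpha$ and $s_\alpha$ weak* continuous. The definitions for left modules are analogous.

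For a von Neumann algebra $N$, let $\LO$ act on the first leg of $\LI\oten N$. A complete contraction $\phi:N\to\mathcal{B}(K)$, normal or not, induces a morphism $\id\ten\phi:\LI\oten N\to\LI\oten\mathcal{B}(K)$, determined by $(f\ten\id)\circ(\id\ten\phi)=\phi\circ(f\ten\id)$ for $f\in\LO$. It is positive when $\phi$ is completely positive. For $N=M_n(\LI)$ we put
\begin{equation}\label{e:tilde}
\wt\phi=(\id\ten\phi)\circ(\Gamma\ten\id_{M_n}),\qquad\text{so that}\qquad (f\ten\id)\wt\phi(y)=\phi(y\star f).
\end{equation}
By co-associativity $\wt\phi$ is a morphism. We note two special cases. If $s:M_n(\LI)\to\LI$ is already a morphism, then $\wt s=\Gamma\circ s$. If $\rho=[\rho_{ij}]:\LI\to M_n$ and $x\in\CO$, then $\wt\rho(x)=[\rho_{ij}\star x]$, where $\rho_{ij}$ is restricted to $\CO$.

\section{Positive Morphisms}\label{s:pos}

For $c\in\mathcal{N}_R$, and for $x\in\LI^+$ with $h_L(x)<\infty$, put
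$$\xi_c=J\Lambda(\Jh c\Jh)\in H,\qquad f_x=\omega_{J\Lambda(x^{1/2})}\circ R\in\LO.$$
By \eqref{e:R}, the map $c\mapsto\Jh c\Jh$ carries $\mathcal{N}_R$ onto $\mathcal{N}_L$. Thus $c\mapsto\xi_c$ is linear with dense range, and $\la\xi_d,\xi_c\ra=h_R(c^*d)$. The next lemma expresses the two ways of reading a convolution.

\begin{lem}\label{l:conv}
If $c,d\in\mathcal{N}_R$ and $x\in\LI^+$ has $h_L(x)<\infty$, then
$$\omega_{\xi_d,\xi_c}\star x=(c^*d)\star f_x.$$
\end{lem}

\begin{proof}
By polarization we may take $c=d$. Put $a=\Jh c\Jh$ and $b=x^{1/2}$. For $\eta\in H$, \eqref{e:GNS} gives the first equality below and \eqref{e:R} the second:
$$\Gamma(b)(\eta\ten J\Lambda(a))=(1\ten JaJ)W^*(\eta\ten\Lambda(b))=(\Jh\ten J)W\,\Gamma(a)(\Jh\eta\ten J\Lambda(b)).$$
Comparing norms shows that $\omega_{\xi_c}\star x=R(\omega_{J\Lambda(b)}\star(a^*a))$. By \eqref{e:R}, this equals $R(a^*a)\star f_x=(c^*c)\star f_x$.
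\end{proof}

\begin{prop}\label{p:pos}
Let $\rho:\LI\to M_n$ be a completely positive contraction, and let $s:M_n(\LI)\to\LI$ be a positive morphism. Then $s\circ\wt\rho\,|_{\CO}\in\K$.
\end{prop}

\begin{proof}
Suppose first that
\begin{equation}\label{e:form}
\rho_{ij}=\sum_{k=1}^m\omega_{\xi_{c_{kj}},\,\xi_{c_{ki}}}\qquad\text{for some } c_{ki}\in\mathcal{N}_R.
\end{equation}
The matrix $y=[\sum_kc_{ki}^*c_{kj}]$ is positive, and $(h_R\ten\id)(y)=\rho(1)$. Thus $s(y)\ge0$, and by \eqref{e:inv},
$$h_R(s(y))=\sup_{0\le f\le h_R}\norm{s(y\star f)}\le\sup_{0\le f\le h_R}\norm{y\star f}=\norm{\rho(1)}\le1.$$
So $d=s(y)^{1/2}$ lies in $\mathcal{N}_R$, and $\norm{\omega_{\xi_d}}\le1$. For $x\in\CO^+$ with $h_L(x)<\infty$, two applications of Lemma \ref{l:conv} give
$$s(\wt\rho(x))=s(y\star f_x)=s(y)\star f_x=\omega_{\xi_d}\star x.$$
Such $x$ span a dense subspace of $\CO$, which settles this case.

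For general $\rho$, the functional $[x_{ij}]\mapsto\sum_{i,j}\rho_{ij}(x_{ij})$ on $M_n(\LI)$ is positive. By the Hahn--Banach theorem it is a weak* limit of finite sums of positive vector functionals, with vectors taken from the dense subspace $\{\xi_c\mid c\in\mathcal{N}_R\}^n$ of $H^n$. Hence $\rho$ is a pointwise limit of maps $\rho^\beta$ of the form \eqref{e:form}. Since $\rho^\beta(1)\to\rho(1)$, we may rescale them to be contractions. For $x\in\CO$, the matrices $[\rho^\beta_{ij}\star x]$ converge weakly to $\wt\rho(x)$, so their images under $s$ converge weakly to $s(\wt\rho(x))$. As $\K$ is closed, the result follows.
\end{proof}

\section{Nuclearity and Semi-discreteness}\label{s:nuc}

\begin{prop}\label{p:counit}
Suppose that there are morphisms
$$r_\alpha:\CO\to M_{n_\alpha}(\LO_+^*),\qquad s_\alpha:M_{n_\alpha}(\LO_+^*)\to\LI$$
such that $s_\alpha(r_\alpha(x))\to x$ weak* for every $x\in\CO$. Then $\G$ is co-amenable.
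\end{prop}

\begin{proof}
\emph{Step 1: the form of the factorization.} Write $M_{n_\alpha}(\LO_+^*)=M_{n_\alpha}(\LI)\oplus_\infty M_{n_\alpha}$. The second summand is annihilated by the action of $\LO$, so $s_\alpha$ vanishes on it. We may therefore regard $s_\alpha$ as a morphism $M_{n_\alpha}(\LI)\to\LI$.

Let $\rho_\alpha:\CO\to M_{n_\alpha}$ be the second coordinate of $r_\alpha$, and extend it to a complete contraction on $\BH$. The second coordinate of the equation $r_\alpha(x\star f)=r_\alpha(x)\cdot f$ says, by \eqref{e:tilde}, that the first coordinate of $r_\alpha(x)$ is $\wt{\rho_\alpha}(x)$. Our hypothesis becomes
\begin{equation}\label{e:approx}
s_\alpha(\wt{\rho_\alpha}(x))=s_\alpha\big((\id\ten\rho_\alpha)\Gamma(x)\big)\to x\quad\text{weak*},\qquad x\in\CO.
\end{equation}

\emph{Step 2: a positive left inverse of $\Gamma$.} Let $P:\LI\oten\BH\to\LI$ be a point-weak* cluster point of the morphisms $s_\alpha\circ(\id\ten\rho_\alpha)$. Then $P$ and $E=P\circ\Gamma$ are morphisms, and $E$ fixes $\CO$ pointwise by \eqref{e:approx}.

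Let $u\in M(\CO)$ be unitary and let $e\in\CO$ satisfy $0\le e\le1$. Then
$$\norm{E(u)-2ue}=\norm{E(u(1-2e))}\le1.$$
Letting $e\to1$ weak* gives $\norm{E(u)-2u}\le1$. So $u$ is the midpoint of the contractions $E(u)$ and $2u-E(u)$. Unitaries are extreme points of the unit ball, whence $E(u)=u$.

In particular $P$ is a unital contraction, and so is positive. Moreover $E$ fixes all of $M(\CO)$, which contains $\LUC$. Thus $E(x)\star f=E(x\star f)=x\star f$ for all $x\in\LI$ and $f\in\LO$, and therefore $P\circ\Gamma=\id$.

\emph{Step 3: reduction to positive maps.} Fix $\alpha$. Viewing $s_\alpha$ as a map into $\BH$, use \eqref{e:dec} to write $s_\alpha=\sum_ki^k\phi_k$ and $\rho_\alpha=\sum_li^l\sigma_l$, where the $\phi_k$ and $\sigma_l$ are completely positive contractions. Then
$$s_\alpha=P\circ\Gamma\circ s_\alpha=P\circ\wt{s_\alpha}=\sum_{k=0}^3i^k\,P\circ\wt{\phi_k},$$
and each $P\circ\wt{\phi_k}$ is a positive morphism into $\LI$. By Proposition \ref{p:pos}, on $\CO$ we have
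$$s_\alpha\circ\wt{\rho_\alpha}=\sum_{k,l=0}^3i^{k+l}\,(P\circ\wt{\phi_k})\circ\wt{\sigma_l}\in16\,\K.$$

\emph{Step 4: the co-unit.} Since $16\,\K$ is closed, \eqref{e:approx} yields $\varepsilon\in M(\G)$ with $\varepsilon\star x=x$ for all $x\in\CO$. Applying this to the slices of $W$, and using $(\Gamma\ten\id)(W)=W_{13}W_{23}$, we obtain $(\varepsilon\ten\id)(W)=1$. The pentagonal relation then gives
$$(\varepsilon\ten\id\ten\id)(W_{12}W_{13})=(\varepsilon\ten\id\ten\id)(W_{23}W_{12}W_{23}^*)=1\ten1.$$
So $\varepsilon$ is multiplicative on the slices of $W$, and hence on $\CO$. A non-zero multiplicative functional on a $C^*$-algebra is a state, and so $\G$ is co-amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Each of (2), (4) and (6) implies the hypothesis of Proposition \ref{p:counit}, and hence (1). For (2) and (4), restrict $r_\alpha$ to $\CO$. For (6), compose $s_\alpha$ with the morphism $\CO^{**}\to\LI$ adjoint to the inclusion $\LO\subseteq M(\G)$.

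Conversely, assume (1), and let $(a_\alpha)$ be a two-sided approximate identity of states in $\LO$. The formulas
$$r_\alpha(x)=(a_\alpha\star x,\la x,a_\alpha\ra),\qquad s_\alpha(x,\lambda)=a_\alpha\star x$$
define weak* continuous morphisms $\LI\to\LO_+^*\to\LI$, and $s_\alpha$ takes its values in $\RUC$. The composition $s_\alpha(r_\alpha(x))=(a_\alpha\star a_\alpha)\star x$ converges to $x$ weak* for $x\in\LI$, and in norm for $x\in\RUC$. This proves (2) and (4). For (6), replace $s_\alpha$ by the morphism $s'_\alpha:\LO_+^*\to\CO^{**}$ given by
$$\la s_\alpha'(x,\lambda),\mu\ra=\la x,\mu\star a_\alpha\ra,\qquad\mu\in M(\G).$$
For $x\in\CO\subseteq\RUC$ we again have $s'_\alpha(r_\alpha(x))=(a_\alpha\star a_\alpha)\star x\to x$ in norm.

Finally, let $\G^{\mathrm{op}}$ be obtained from $\G$ by flipping the co-product \cite[\S4]{KV2}. It has the same algebras $\LI$ and $\CO$, and its convolution algebra is $\LO$ with the product reversed. So it is co-amenable exactly when $\G$ is, and $\mathrm{RUC}(\G^{\mathrm{op}})=\LUC$. Conditions (3), (5) and (7) for $\G$ are conditions (2), (4) and (6) for $\G^{\mathrm{op}}$, which completes the proof.
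\end{proof}

\section{Outlook}

The approximate factorization is used twice in Proposition \ref{p:counit}. Its limit provides the map $P$, and its individual terms begin with a matrix of convolutions, to which Lemma \ref{l:conv} applies. Amenability of $\widehat{\G}$ already provides a map such as $P$, by \cite[Theorem 5.1]{C}. Our argument gives no substitute for the second use, and so it does not decide whether amenability of $\widehat{\G}$ alone implies co-amenability of $\G$.

\end{document}
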